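\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\lis}{\mathrm{lis}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\initial}{\mathrm{in}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CP}{\mathcal{CP}}
\newcommand{\MMM}{\mathcal{M}}
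\newcommand{\TTT}{\mathcal{T}}
\newcommand{\blambda}{{\bm{\lambda}}}
\newcommand{\bmu}{{\bm{\mu}}}

\begin{document}

\title[Orbit harmonics for the reflection groups $G(r,p,n)$]
{Orbit harmonics and increasing subsequences for the reflection groups $G(r,p,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a complex reflection group, regarded as a finite set of points in the space of
$n \times n$ matrices, and let $\RR(W)$ be the associated graded of its coordinate ring.
Rhoades showed that the Hilbert series of $\RR(\symm_n)$ counts permutations by the length of a longest
increasing subsequence, and posed the problem of computing $\RR(W)$ for other reflection groups.
Liu treated the wreath products $G(r,1,n)$.  We solve the problem for the entire infinite family
$G(r,p,n)$, including the Weyl groups of type $D$.
We present $\RR(W)$ by generators and relations, and we find its standard monomial basis, its Hilbert series,
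and its graded character.  The new relations come from an analog for permanents of Jacobi's complementary minor identity.
\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

The length $\lis(w)$ of a longest increasing subsequence of a permutation $w \in \symm_n$ links
enumeration with representation theory and probability.
It is the length of the first row of the tableaux attached to $w$ by Schensted \cite{Schensted}, and its
fluctuations are those of the largest eigenvalue of a random Hermitian matrix \cite{BDJ}.

Rhoades \cite{Rhoades} discovered that this statistic can be read off from the position of the
permutation matrices in affine space.
Let $\CC[\xx]$ be the polynomial ring on an $n \times n$ matrix of variables $\xx = (x_{i,j})$.
If $Z$ is a finite set of $n \times n$ matrices, let $\II(Z)$ be its vanishing ideal and
let $\gr \II(Z)$ be the ideal generated by the top degree components of the nonzero elements of $\II(Z)$.
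The {\em orbit harmonics ring}
\begin{equation*}
\RR(Z) := \CC[\xx]/\gr \II(Z)
\end{equation*}
is a graded algebra of dimension $|Z|$.
Rhoades found a presentation of $\RR(\symm_n)$, described a monomial basis using
Viennot's shadow lines \cite{Viennot}, and deduced that
\begin{equation}
\label{rhoades-series}
\Hilb(\RR(\symm_n);q) = \sum_{w \in \symm_n} q^{n - \lis(w)}.
\end{equation}
Other sets of permutation matrices have since been studied from this point of view, among them the
involutions \cite{LMRZ} and the derangements \cite{LLR}.

At the end of \cite{Rhoades}, Rhoades proposed computing $\RR(W)$ when $W$ is a complex reflection group, with the
expectation that its Hilbert series would reveal a version of $\lis$ for $W$.
By the classification of Shephard and Todd \cite{ST}, all but $34$ of the irreducible complex reflection groups come from a single
family $G(r,p,n)$.
Liu \cite{Liu} solved the problem when $p = 1$.
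To our knowledge it has remained open for $p > 1$, a range which contains the Weyl groups $G(2,2,n)$ of type $D_n$.
In this paper we solve it for all $r$, $p$, and $n$.

\begin{quote}
{\bf Notation.}  {\em We fix positive integers $r$, $p$, and $n$ with $p \mid r$.  We write
$m := r/p$ and $\TTT := \{m, 2m, \dots, r-m\}$, so that $\TTT$ is empty when $p = 1$.
The complement of a subset $A$ of $[n] := \{1, \dots, n\}$ is denoted $A^c$.}
\end{quote}

The group $W = G(r,p,n)$ consists of the $n \times n$ monomial matrices whose nonzero entries are $r^{th}$ roots of unity
and multiply to an $m^{th}$ root of unity.  Its order is $r^n n!/p$.
For $A, B \subseteq [n]$ of equal size and $t \geq 1$, consider the permanent
\begin{equation*}
\per^{(t)}_{A,B} := \sum_{f} \prod_{i \in A} x_{i,f(i)}^t,
\end{equation*}
where $f$ runs over the bijections $A \to B$.  The empty permanent is $1$.

\begin{defn}
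\label{main-definition}
Let $I_{r,p,n} \subseteq \CC[\xx]$ be the ideal with the following generators:
\begin{enumerate}
\item[(a)] the products of two distinct variables in the same row or in the same column,
\item[(b)] the power sums $x_{i,1}^r + \cdots + x_{i,n}^r$ and $x_{1,j}^r + \cdots + x_{n,j}^r$ for $i, j \in [n]$,
\item[(c)] the permanents $\per^{(t)}_{A,B}$ for $t \in \TTT$ and $|A| = |B| > n(1 - t/r)$, and
\item[(d)] the differences $\per^{(t)}_{A,B} - \per^{(r-t)}_{A^c,B^c}$ for $t \in \TTT$ and $|A| = |B| = n(1 - t/r)$.
\end{enumerate}
Let $R_{r,p,n} := \CC[\xx]/I_{r,p,n}$.
\end{defn}

All of these generators are homogeneous.
The generators (a) and (b) cut out the rings of Rhoades and Liu, while (c) and (d) are new.
Generators of type (d) occur exactly when $\gcd(n,p) > 1$.
In type $D_n$, the new relations say that a permanent of size greater than $n/2$ vanishes, and that a
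permanent of size $n/2$ equals the complementary permanent.

Our results for $W = G(r,p,n)$ are the following.  The terminology is explained in
Sections~\ref{Background} and \ref{Hilbert}.

\begin{itemize}
\item  We have $\gr \II(W) = I_{r,p,n}$, so that $\RR(W) = R_{r,p,n}$ (Theorem~\ref{main-theorem}).

\item  In the lexicographic order, the standard monomials of $R_{r,p,n}$ are the rook monomials which are both
{\em ballot} and {\em parking}.  Both conditions are explicit bounds on lengths of increasing subsequences.
The same monomials give a basis over $\ZZ$ (Theorem~\ref{main-theorem}).

\item  For an $r$-colored permutation $\gamma$ with colors $c_1, \dots, c_n$, let $\ell_t(\gamma)$ be the greatest length of an
increasing subsequence whose colors are all congruent to $t$ modulo $r$, and set
\begin{equation}
\label{statistic}
\lis_{r,p}(\gamma) := \max_{t \in \TTT \cup \{0\}}
\left[ r \cdot \ell_t(\gamma) + \sum_{i = 1}^n \big( (t - c_i) \bmod r \big) \right].
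\end{equation}
Then (\ref{rhoades-series}) extends to
\begin{equation*}
\Hilb(\RR(W);q) = \frac{1}{p} \sum_{\gamma} q^{rn - \lis_{r,p}(\gamma)},
\end{equation*}
where the sum is over all $r$-colored permutations of $[n]$ (Corollary~\ref{hilbert-series}).

\item  As $n \to \infty$, the coefficients of this series are distributed as a shift of the minimum of $p$ correlated Gaussian variables.
In type $D$ the limit is half-normal (Corollary~\ref{limit-law}).

\item  The graded $(W \times W)$-module structure of $\RR(W)$ is given by an explicit statistic on
$r$-tuples of partitions (Theorem~\ref{graded-structure}).
\end{itemize}

For the $34$ exceptional groups we obtain less.  Proposition~\ref{general-group} reduces the graded character of $\RR(W)$
to a finite calculation in the character table, but we give no presentation or monomial basis in those cases.

The main point is the presentation.
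Inside $G(r,1,n)$, the group $W$ is cut out by the single equation $\per^{(m)}_{[n],[n]} = 1$.
The top degree part of this equation is far from enough to pass from $\RR(G(r,1,n))$ to $\RR(W)$:
in type $D_n$ it has degree $n$, and new relations already appear in degree $\lceil n/2 \rceil$.
To show that Definition~\ref{main-definition} omits nothing, we extract leading monomials from the permanents
and count the monomials which remain by a cyclic shifting argument.

The paper has the following outline.
{\bf Section~\ref{Background}} collects what we need about rook placements, colored permutations,
representations of $G(r,p,n)$, and Gr\"obner theory.
{\bf Section~\ref{Polynomial}} contains the identities behind our relations.
In {\bf Section~\ref{Hilbert}} we prove the presentation and obtain the standard monomial basis and the Hilbert series.
The graded character is computed in {\bf Section~\ref{Frobenius}}, and
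{\bf Section~\ref{Conclusion}} lists some remaining problems.

\section{Background}
\label{Background}

\subsection{Rook placements and shadows}
A {\em rook placement} is a set $R \subseteq [n] \times [n]$ of cells, no two of which share a row or a column.
The cell $(i,j)$ lies in row $i$ and column $j$.  We write $x_R := \prod_{(i,j) \in R} x_{i,j}$.
A {\em chain} is a placement $\{(a_1,b_1), \dots, (a_k,b_k)\}$ with $a_1 < \cdots < a_k$ and $b_1 < \cdots < b_k$,
and $\lis(R)$ is the greatest size of a chain contained in $R$.

List the cells of $R$ in order of increasing row, insert their column indices by Schensted insertion,
and record their row indices.  This gives a bijection $R \mapsto (P(R),Q(R))$ from rook placements to pairs of tableaux
of the same shape, each filled with distinct elements of $[n]$ which increase along rows and columns.
The entries of $P(R)$ are the columns occupied by $R$, and those of $Q(R)$ are the rows occupied by $R$.
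We use three standard properties of this bijection (see \cite{Schensted} and \cite[Ch.~3]{Sagan}).
\begin{itemize}
\item The first row of $Q(R)$ has length $\lis(R)$.
\item The tableau $Q(R \cap ([h] \times [n]))$ consists of the entries $\leq h$ in $Q(R)$.
\item Transposing $R$ interchanges $P(R)$ and $Q(R)$.
\end{itemize}

The {\em shadow} $\sh(R)$ is the placement whose tableaux are obtained from $P(R)$ and $Q(R)$ by erasing their first rows.
This is the placement constructed geometrically by Viennot \cite{Viennot}.  Its size is $|R| - \lis(R)$.
For example, if $R = \{(1,2),(2,4),(3,1),(4,3)\}$, then $P(R)$ has rows $13$ and $24$, and $Q(R)$ has rows $12$ and $34$,
so that $\sh(R) = \{(3,2),(4,4)\}$.

The next lemma is a form of the ballot criterion for shadows in \cite{Rhoades}.

\begin{lemma}
\label{shadow-lemma}
Let $X, Y \subseteq [n]$ have the same size.  The map $\sh$ is a bijection from the placements which occupy exactly
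the rows $X$ and the columns $Y$ to the placements $S \subseteq X \times Y$ such that, for all $h \in [n]$,
\begin{align*}
\lis(S \cap ([h] \times [n])) &\leq |\{ i \in X \cap [h] \,:\, \text{$S$ does not occupy row $i$} \}|, \\
\lis(S \cap ([n] \times [h])) &\leq |\{ j \in Y \cap [h] \,:\, \text{$S$ does not occupy column $j$} \}|.
\end{align*}
In particular, such a placement $S$ never occupies the first row of $X$.
\end{lemma}

\begin{proof}
The only candidate for a preimage of $S$ is obtained by writing the unoccupied elements of $X$ as a new first row above $Q(S)$,
and the unoccupied elements of $Y$ as a new first row above $P(S)$.  These two new rows have the same length.
The first array is a tableau if and only if, for every $h$, its new first row has at least as many entries $\leq h$ as the
first row of $Q(S)$.  The first row of $Q(S)$ has $\lis(S \cap ([h] \times [n]))$ such entries, so this is the first family of inequalities.
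The second family arises from $P(S)$ by transposition.  For the last sentence, take $h = \min X$.
\end{proof}

\subsection{Colored permutations}
An {\em $r$-colored permutation} is a pair $\gamma = (w,c)$ with $w \in \symm_n$ and
$c = (c_1, \dots, c_n) \in \{1, \dots, r\}^n$.  Colors are read modulo $r$, but it is convenient to represent the zero class by $r$.
The expression $k \bmod r$ always denotes the residue in $\{0, \dots, r-1\}$.
Let $\CP_n$ be the set of $r$-colored permutations.  For any integer $t$, put
\begin{equation*}
\Gamma_t(\gamma) := \{ (i,w(i)) \,:\, c_i \equiv t \ (\mathrm{mod}\ r) \}, \qquad \ell_t(\gamma) := \lis(\Gamma_t(\gamma)).
\end{equation*}

The {\em shift} $\sigma_t : \CP_n \to \CP_n$ subtracts $t$ from every color, modulo $r$.
The shifts $\sigma_t$ with $t \in \TTT \cup \{0\}$ form a cyclic group of order $p$ which acts freely on $\CP_n$.
We call its orbits {\em shift classes}.  There are $r^n n!/p = |W|$ of them.
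They are the elements of the projective reflection group which is dual to $W$ in the sense of Caselli \cite{Caselli}.

\subsection{Representations of $G(r,p,n)$}
\label{representations}
The facts in this subsection may be found in \cite{Stembridge} and \cite[Ch.~I, App.~B]{Macdonald}.
The irreducible representations $V^{\blambda}$ of $G(r,1,n)$ are labeled by the tuples
$\blambda = (\lambda^{(0)}, \dots, \lambda^{(r-1)})$ of partitions with $n$ boxes in total.
The component $\lambda^{(c)}$ is attached to the character $\chi_c : z \mapsto z^c$ of $G(r,1,1)$, and
the trivial representation has the label $((n), \varnothing, \dots, \varnothing)$.
The restriction of $V^{\blambda}$ to $G(r,1,n-1) \times G(r,1,1)$ is
\begin{equation}
\label{branching}
\bigoplus_{c = 0}^{r-1} \bigoplus_{\bmu} V^{\bmu} \boxtimes \chi_c,
\end{equation}
where $\bmu$ runs over the tuples obtained from $\blambda$ by removing one box from $\lambda^{(c)}$.

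Let $[\blambda]$ be the orbit of $\blambda$ under cyclic rotation of its components by multiples of $m$, and let
$s(\blambda) := p/|[\blambda]|$.  The restriction of $V^{\blambda}$ to $W = G(r,p,n)$ depends only on $[\blambda]$, and it
decomposes as
\begin{equation}
\label{clifford}
U^{[\blambda]}_1 \oplus \cdots \oplus U^{[\blambda]}_{s(\blambda)}.
\end{equation}
As $[\blambda]$ and $k$ vary, the modules $U^{[\blambda]}_k$ list the irreducible representations of $W$ without repetition.

\subsection{Orbit harmonics and Gr\"obner theory}
For a finite set $Z$ of matrices, let $F_d(Z)$ be the space of functions on $Z$ given by polynomials of degree $\leq d$, with $F_{-1}(Z) = 0$.
A homogeneous polynomial of degree $d$ lies in $\gr \II(Z)$ precisely when its restriction to $Z$ lies in $F_{d-1}(Z)$.
Therefore
\begin{equation}
\label{filtration}
\RR(Z)_d \cong F_d(Z)/F_{d-1}(Z) \qquad \text{and} \qquad \dim \RR(Z) = |Z|.
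\end{equation}

We order monomials lexicographically, reading the variables row by row:
\begin{equation*}
x_{1,1} > x_{1,2} > \cdots > x_{1,n} > x_{2,1} > \cdots > x_{n,n}.
\end{equation*}
The {\em initial ideal} $\initial(I)$ of an ideal $I$ is spanned by the leading monomials of its nonzero elements.
The monomials outside $\initial(I)$ are the {\em standard monomials}, and they descend to a basis of $\CC[\xx]/I$.
The following lemma is the reason that chains control the initial ideal of $I_{r,p,n}$.

\begin{lemma}
\label{diagonal-lemma}
Let $H, K \subseteq [n]$, and let $a_1 < \cdots < a_k$ and $b_1 < \cdots < b_k$ be the $k$ smallest elements of $H$ and $K$, respectively.
Fix $t \geq 1$.  Among the monomials $x_R^t$, where $R \subseteq H \times K$ is a placement of size $k$, the largest is the one for
which $R$ is the chain $\{(a_1,b_1), \dots, (a_k,b_k)\}$.
\end{lemma}

\begin{proof}
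The largest available variable is $x_{a_1,b_1}$, so the largest monomial uses the cell $(a_1,b_1)$.
Delete its row and column and induct on $k$.
\end{proof}

\section{Polynomial identities}
\label{Polynomial}

By Jacobi's identity, a minor of a special orthogonal matrix agrees up to sign with the complementary minor.
Our first identity is a counterpart for the permanents of a matrix in $G(r,p,n)$.

\begin{lemma}
\label{jacobi-lemma}
Let $t \in \TTT$ and let $A, B \subseteq [n]$ have the same size.  For every $g \in G(r,p,n)$ we have
\begin{equation*}
\per^{(t)}_{A,B}(g) = \per^{(r-t)}_{A^c,B^c}(g).
\end{equation*}
\end{lemma}

\begin{proof}
Let the nonzero entry in row $i$ of $g$ be $z_i$, in column $w(i)$.  If $w(A) \neq B$, both sides vanish.
If $w(A) = B$, the left side is $\prod_{i \in A} z_i^t$ and the right side is $\prod_{i \notin A} z_i^{-t}$.
Their ratio is $(z_1 \cdots z_n)^t$, which is $1$ because $m$ divides $t$.
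\end{proof}

The second identity involves only the generators (a) and (b).  Sums over injections like the following were used for $r = 1$ in \cite{Rhoades}.
For a set $H$ of rows and a set $B$ of columns, let
\begin{equation*}
\inj_{H,B} := \sum_{f : B \hookrightarrow H} \ \prod_{j \in B} x_{f(j),j}^r.
\end{equation*}

\begin{lemma}
\label{injection-lemma}
We have $\inj_{H,B} \equiv (-1)^{|B|} \, \inj_{H^c,B}$ modulo the generators {\rm (a)} and {\rm (b)}.
The same holds with the roles of rows and columns exchanged.
\end{lemma}

\begin{proof}
Expand the product $\prod_{j \in B} \sum_{i \in H} x_{i,j}^r$.  A term which uses some row twice is divisible by a generator (a),
so the product is congruent to $\inj_{H,B}$.  By (b), its factor indexed by $j$ is congruent to $-\sum_{i \in H^c} x_{i,j}^r$.
Making these replacements and expanding again gives the claim.
\end{proof}

We also record that only one size of permanent is needed for each $t$.

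\begin{proposition}
\label{fewer-generators}
The ideal $I_{r,p,n}$ is generated by {\rm (a)}, {\rm (b)}, and those generators {\rm (c)} and {\rm (d)} for which
$|A| = \lceil n(1 - t/r) \rceil$.
\end{proposition}

\begin{proof}
For $i \in A$ we have the Laplace expansion $\per^{(t)}_{A,B} = \sum_{j \in B} x_{i,j}^t \, \per^{(t)}_{A - i, B - j}$.
So the permanents of any given size generate all larger ones.  It remains to show that, if $k = n(1-t/r)$ is an integer, then the
permanents of size $k+1$ lie in the ideal generated by (a), (b), and (d).  For $|A| = k+1$, applying (d) and then (a) to the Laplace expansion gives
\begin{equation*}
\per^{(t)}_{A,B} \equiv \sum_{j \in B} x_{i,j}^t \, \per^{(r-t)}_{A^c \cup \{i\}, B^c \cup \{j\}}
\equiv \sum_{j \in B} x_{i,j}^r \, \per^{(r-t)}_{A^c,B^c}.
\end{equation*}
If $j \notin B$, every term of $x_{i,j}^r \, \per^{(r-t)}_{A^c,B^c}$ contains two distinct variables from column $j$.
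We may therefore extend the last sum over all $j \in [n]$, and it becomes a multiple of a generator (b).
\end{proof}

\section{Hilbert series and standard monomial basis}
\label{Hilbert}

\subsection{The point set $W$}
Throughout this section $W = G(r,p,n)$.  We identify $\gr \II(W)$ by the dimension argument of Garsia and Procesi \cite{GP}.
We use it in the Gr\"obner-theoretic form of \cite{HRS}, which was applied to point sets built from roots of unity in \cite{CR}.
There are three steps.
\begin{enumerate}
\item Show that $I_{r,p,n} \subseteq \gr \II(W)$.
\item Find a set $\MMM_{r,p,n}$ of monomials which contains the standard monomials of $I_{r,p,n}$.
\item Show that $|\MMM_{r,p,n}| = |W|$.
\end{enumerate}
The first step follows quickly from Section~\ref{Polynomial}.

\begin{lemma}
\label{containment}
We have $I_{r,p,n} \subseteq \gr \II(W)$.
\end{lemma}

\begin{proof}
The generators (a) vanish on $W$, and the generators (b) take the constant value $1$ on $W$.
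By Lemma~\ref{jacobi-lemma}, the difference $\per^{(t)}_{A,B} - \per^{(r-t)}_{A^c,B^c}$ lies in $\II(W)$ for $t \in \TTT$.
The degree of the first permanent minus the degree of the second is
\begin{equation*}
t|A| - (r-t)(n - |A|) = r \big( |A| - n(1 - t/r) \big).
\end{equation*}
The top degree component of the difference is thus a generator (c) when this number is positive, and a generator (d) when it is zero.
\end{proof}

\subsection{Chains and initial terms}
A {\em rook monomial} is a monomial $u$ whose variables are indexed by a rook placement and whose exponents are at most $r$.
For $1 \leq c \leq r$, let $R_c(u)$ be the set of cells whose variable has exponent exactly $c$ in $u$.
A row or column is {\em empty} if none of its variables divides $u$.
Let $a(u)$ be the exponent of the variable of $u$ in row $1$, with $a(u) = 0$ if that row is empty.  For $t \in \TTT$, set
\begin{equation*}
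L_t(u) := \lis(R_t(u)) + \sum_{c > t} |R_c(u)|.
\end{equation*}

\begin{defn}
\label{ballot-parking}
Let $u$ be a rook monomial.
\begin{itemize}
\item  We call $u$ {\em ballot} if, for every $h \in [n]$, there are at least $\lis(R_r(u) \cap ([h] \times [n]))$ empty rows in $[h]$
and at least $\lis(R_r(u) \cap ([n] \times [h]))$ empty columns in $[h]$.
\item  We call $u$ {\em parking} if, for every $t \in \TTT$, we have
\begin{equation*}
L_t(u) \leq n(1 - t/r), \quad \text{with strict inequality when $a(u) \geq t$.}
\end{equation*}
\end{itemize}
Let $\MMM_{r,p,n}$ be the set of rook monomials which are both ballot and parking.
\end{defn}

The next two lemmas show that every monomial outside $\MMM_{r,p,n}$ lies in $\initial(I_{r,p,n})$.
The first is a version, for our monomial order, of the spanning arguments in \cite{Rhoades} and \cite{Liu}.

\begin{lemma}
\label{ballot-lemma}
If a monomial $u$ is not a ballot rook monomial, then $u \in \initial(I_{r,p,n})$.
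\end{lemma}

\begin{proof}
Modulo (a) we have $x_{i,j}^{r+1} \equiv x_{i,j}(x_{i,1}^r + \cdots + x_{i,n}^r)$, so $x_{i,j}^{r+1} \in I_{r,p,n}$.
Hence every monomial which is not a rook monomial lies in $I_{r,p,n}$.

Let $u$ be a rook monomial which violates the row condition at $h$.  There is a chain $C \subseteq R_r(u)$ in the first $h$ rows
such that $[h]$ contains fewer than $|C|$ empty rows.  Let $A$ and $B$ be the sets of rows and columns of $C$, and write $u = v \cdot x_C^r$.
Set
\begin{equation*}
H := A \cup \{h+1, \dots, n\}, \qquad \text{so that} \qquad H^c = [h] - A.
\end{equation*}
Each term of $\inj_{H^c,B}$ uses $|C|$ distinct rows of $[h] - A$.  One of these rows is not empty in $u$.
The variable of $u$ in that row divides $v$ and lies in a column outside $B$.
Every term of $v \cdot \inj_{H^c,B}$ is therefore divisible by a generator (a), and Lemma~\ref{injection-lemma} gives
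\begin{equation*}
v \cdot \inj_{H,B} \in I_{r,p,n}.
\end{equation*}
Since $A$ consists of the $|C|$ smallest elements of $H$, Lemma~\ref{diagonal-lemma} shows that the leading monomial of this polynomial is
$v \cdot x_C^r = u$.

Lemmas~\ref{diagonal-lemma} and \ref{injection-lemma} are symmetric in rows and columns, so a violation of the column condition is handled in the same way.
\end{proof}

Chains arise as leading terms of determinants in the work of Sturmfels \cite{Sturmfels}, and they are straightened in a similar way by Baik and Rains \cite{BR}.
In our setting a permanent must also absorb the cells of exponent greater than $t$, which need not form a chain.
The surplus exponent on these cells holds them in place.

\begin{lemma}
\label{parking-lemma}
If a rook monomial $u$ is not parking, then $u \in \initial(I_{r,p,n})$.
\end{lemma}

\begin{proof}
Let $t \in \TTT$ be an index at which the parking condition fails.  Choose a chain $C \subseteq R_t(u)$ of maximum size, and let
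$D := \bigcup_{c > t} R_c(u)$.  Let $A_0$ and $B_0$ be the sets of rows and columns of $C$, and let $A$ and $B$ be those of $C \cup D$.
Then $|A| = L_t(u)$.  Write
\begin{equation*}
u = v \cdot x_C^t \, x_D^t.
\end{equation*}
For each $(i,j) \in D$, the variable $x_{i,j}$ divides $v$.  Modulo (a), the only bijections $f : A \to B$ which contribute to
$v \cdot \per^{(t)}_{A,B}$ are therefore those with $f(i) = j$ for all $(i,j) \in D$.  That is,
\begin{equation}
\label{pinned}
v \cdot \per^{(t)}_{A,B} \equiv F, \qquad \text{where} \qquad F := v \cdot x_D^t \cdot \per^{(t)}_{A_0,B_0}.
\end{equation}
By Lemma~\ref{diagonal-lemma}, the leading monomial of $F$ is $u$.

If $L_t(u) > n(1 - t/r)$, then $\per^{(t)}_{A,B}$ is a generator (c).  Hence $F \in I_{r,p,n}$ and we are done.

Otherwise we have $L_t(u) = n(1-t/r)$ and $a(u) \geq t$.  Now (\ref{pinned}) and a generator (d) give
\begin{equation*}
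F - G \in I_{r,p,n}, \qquad \text{where} \qquad G := v \cdot \per^{(r-t)}_{A^c,B^c}.
\end{equation*}
It suffices to show that $G$ is congruent modulo $I_{r,p,n}$ to a combination of monomials smaller than $u$.
Let $x_{1,j}$ be the variable of $u$ in row $1$.

{\bf Case 1:} {\em $1 \in A$.}

The permanent $\per^{(r-t)}_{A^c,B^c}$ involves no variable from row $1$.  So the part of each monomial of $G$ which comes from row $1$
is $x_{1,j}^{a(u) - t}$.  The corresponding part of $u$ is $x_{1,j}^{a(u)}$.  The variables of row $1$ come first in our order, so
every monomial of $G$ is smaller than $u$.

{\bf Case 2:} {\em $1 \notin A$.}

Here $(1,j) \notin C \cup D$.  It follows that $a(u) = t$ and $j \notin B$, and that $v = x_{1,j}^t \cdot v'$ for a monomial $v'$ with no variable from row $1$.
Using (a), and then the generator (b) for column $j$, we find
\begin{equation*}
G \equiv v' \cdot x_{1,j}^r \cdot \per^{(r-t)}_{A^c - 1, \, B^c - j}
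\equiv - v' \cdot (x_{2,j}^r + \cdots + x_{n,j}^r) \cdot \per^{(r-t)}_{A^c - 1, \, B^c - j}.
\end{equation*}
The last expression involves no variable from row $1$, so all of its monomials are smaller than $u$.
\end{proof}

\subsection{The map $\Psi$ and shift classes}
For $\gamma = (w,c) \in \CP_n$, define the monomial
\begin{equation*}
\Psi(\gamma) := x_{\sh(\Gamma_r(\gamma))}^r \cdot \prod_{k = 1}^{r-1} x_{\Gamma_k(\gamma)}^k.
\end{equation*}
Up to conventions, these are Liu's shadow monomials for $G(r,1,n)$ \cite{Liu}.

\begin{lemma}
\label{psi-lemma}
The map $\Psi$ is a bijection from $\CP_n$ to the set of ballot rook monomials.  It satisfies
\begin{equation}
\label{psi-degree}
\deg \Psi(\gamma) = c_1 + \cdots + c_n - r \cdot \ell_r(\gamma) \qquad \text{and} \qquad a(\Psi(\gamma)) = c_1 \bmod r.
\end{equation}
\end{lemma}

\begin{proof}
The monomial $u = \Psi(\gamma)$ has $R_k(u) = \Gamma_k(\gamma)$ for $1 \leq k < r$.  Fix these $r-1$ placements, and let $X$ and $Y$ be the sets of
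rows and columns which they leave unoccupied.
To complete $\gamma$ is to choose a placement $\Gamma_r(\gamma)$ occupying exactly $X$ and $Y$.
To complete a ballot rook monomial is to choose a placement $R_r(u) \subseteq X \times Y$ satisfying the inequalities of Lemma~\ref{shadow-lemma}.
That lemma therefore shows that $\Psi$ is a bijection.

The formula for the degree follows from $|\sh(R)| = |R| - \lis(R)$.
The formula for $a(\Psi(\gamma))$ is clear if $c_1 < r$.  If $c_1 = r$, then row $1$ is the first row of $X$, so it is empty in $\Psi(\gamma)$.
\end{proof}

We can now explain the parking condition: it selects one member of each shift class.
The name refers to Pollak's count of parking functions (see \cite{FR}), which selects one word from each orbit of a cyclic shift in a similar way.

\begin{proposition}
\label{cycle-lemma}
Each shift class contains exactly one colored permutation $\gamma$ for which $\Psi(\gamma)$ is parking.
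This $\gamma$ minimizes $\deg \Psi$ on its class.  Consequently $|\MMM_{r,p,n}| = |W|$.
\end{proposition}

\begin{proof}
Let $\gamma = (w,c) \in \CP_n$ and $t \in \TTT$.  Write $u := \Psi(\gamma)$ and $u_t := \Psi(\sigma_t \gamma)$, and let
$N := |\{ i \,:\, c_i > t \}|$.
Passing from $\Gamma_r(\gamma)$ to its shadow loses $\ell_r(\gamma)$ cells, so
\begin{equation*}
L_t(u) = \ell_t(\gamma) + N - \ell_r(\gamma).
\end{equation*}
The shift $\sigma_t$ lowers $N$ of the colors by $t$ and raises the other $n - N$ colors by $r - t$.  The sum of the colors therefore grows by $n(r-t) - rN$.
We also have $\ell_r(\sigma_t \gamma) = \ell_t(\gamma)$.  By (\ref{psi-degree}),
\begin{equation}
\label{key-identity}
\deg u_t - \deg u = n(r-t) - rN - r\ell_t(\gamma) + r\ell_r(\gamma) = r \big( n(1 - t/r) - L_t(u) \big).
\end{equation}
Moreover $a(u_t) = (a(u) - t) \bmod r$, so that
\begin{equation}
\label{tie-break}
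a(u_t) > a(u) \quad \text{if and only if} \quad a(u) < t.
\end{equation}

Compare pairs of integers lexicographically.  By (\ref{key-identity}) and (\ref{tie-break}), the parking condition for $u$ at $t$ is equivalent to
\begin{equation*}
(\deg u, \, a(u)) < (\deg u_t, \, a(u_t)).
\end{equation*}
So $\Psi(\gamma)$ is parking if and only if $\gamma$ is the strict minimizer of the pair $(\deg \Psi, \, a \circ \Psi)$ on its shift class.
The second coordinate takes $p$ distinct values on each class, so each class has exactly one strict minimizer.
The last claim follows from Lemma~\ref{psi-lemma}, since there are $|W|$ shift classes.
\end{proof}

\begin{example}
Let $(r,p,n) = (3,3,4)$ and $w = 2413$.  One shift class is shown below.
\begin{center}
\begin{tabular}{c|c|c|c|c}
colors & $u = \Psi(\gamma)$ & $\deg u$ & $L_1(u)$ & $L_2(u)$ \\ \hline
$(1,3,2,3)$ & $x_{1,2} \, x_{3,1}^2 \, x_{4,4}^3$ & $6$ & $3$ & $2$ \\
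$(3,2,1,2)$ & $x_{2,4}^2 \, x_{3,1} \, x_{4,3}^2$ & $5$ & $3$ & $1$ \\
$(2,1,3,1)$ & $x_{1,2}^2 \, x_{2,4} \, x_{4,3}$ & $4$ & $2$ & $1$
\end{tabular}
\end{center}
The parking inequalities are $L_1 \leq 8/3$ and $L_2 \leq 4/3$.  Only the last monomial satisfies them.

For a class with a tie, let $(r,p,n) = (2,2,4)$ and give every letter of $w$ the same color.  The two monomials are
$x_{3,2}^2 \, x_{4,4}^2$ and $x_{1,2} \, x_{2,4} \, x_{3,1} \, x_{4,3}$.  Both have degree $4$ and $L_1 = 2$.
The first has $a = 0$ and is parking, while the second has $a = 1$ and is not.
\end{example}

All three steps are now in place.

\begin{theorem}
\label{main-theorem}
Let $W = G(r,p,n)$.
\begin{itemize}
\item We have $\gr \II(W) = I_{r,p,n}$, so that $\RR(W) = R_{r,p,n}$.
\item The set $\MMM_{r,p,n}$ is the standard monomial basis of $R_{r,p,n}$.
\item The quotient of $\ZZ[\xx]$ by the generators {\rm (a)--(d)} is a free $\ZZ$-module with basis $\MMM_{r,p,n}$.
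\end{itemize}
\end{theorem}

\begin{proof}
By Lemmas~\ref{ballot-lemma} and \ref{parking-lemma}, every standard monomial of $I_{r,p,n}$ belongs to $\MMM_{r,p,n}$.
Combining this with (\ref{filtration}), Lemma~\ref{containment}, and Proposition~\ref{cycle-lemma} gives
\begin{equation*}
|W| = \dim \RR(W) \leq \dim R_{r,p,n} \leq |\MMM_{r,p,n}| = |W|.
\end{equation*}
Equality holds throughout, which proves the first two statements.

All congruences in the proofs of Lemmas~\ref{injection-lemma}, \ref{ballot-lemma}, and \ref{parking-lemma} hold over $\ZZ$, and
the polynomials produced there have leading coefficient $1$.  So $\MMM_{r,p,n}$ spans the integral quotient.
It is independent over $\ZZ$ because it is independent over $\CC$.
\end{proof}

By (\ref{filtration}), the monomials of degree $\leq d$ in $\MMM_{r,p,n}$ restrict to a basis of $F_d(W)$ for every $d$.
Counting them by degree gives the generalization of (\ref{rhoades-series}).

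\begin{corollary}
\label{hilbert-series}
With $\lis_{r,p}$ as in {\rm (\ref{statistic})}, we have
\begin{equation*}
\Hilb(\RR(W);q) = \frac{1}{p} \sum_{\gamma \in \CP_n} q^{rn - \lis_{r,p}(\gamma)}.
\end{equation*}
\end{corollary}

\begin{proof}
The $i^{th}$ color of $\sigma_t \gamma$ is $r - ((t - c_i) \bmod r)$.  By (\ref{psi-degree}), the minimum of $\deg \Psi$ on the shift class of $\gamma$
is therefore $rn - \lis_{r,p}(\gamma)$.  Each class has $p$ elements, so the formula follows from Proposition~\ref{cycle-lemma} and Theorem~\ref{main-theorem}.
\end{proof}

The sum in Corollary~\ref{hilbert-series} may also be indexed by $W$ itself.  Suppose $g \in W$ has the entry $e^{2 \pi \sqrt{-1} \, k_i/r}$ in the cell
$(i,w(i))$, where $0 \leq k_i < r$.  Let $\gamma(g)$ be the permutation $w$ with the colors $\lfloor k_1/p \rfloor, k_2, \dots, k_n$, read modulo $r$.
The condition for membership in $W$ is $p \mid k_1 + \cdots + k_n$.  For fixed $k_2, \dots, k_n$, the number $\lfloor k_1/p \rfloor$ therefore takes each of the values
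$0, \dots, m-1$ once, and so the $\gamma(g)$ represent each shift class once.  Hence
$\Hilb(\RR(W);q) = \sum_{g \in W} q^{rn - \lis_{r,p}(\gamma(g))}$.

\begin{example}
In type $D_n$, sorting by the number $k$ of letters of color $1$ gives
\begin{equation}
\label{type-d}
\Hilb(R_{2,2,n};q) = \frac{1}{2} \sum_{k = 0}^n \binom{n}{k}^2 \sum_{u \in \symm_k} \sum_{v \in \symm_{n-k}}
q^{\, n + \min(k - 2\,\lis(u), \ n - k - 2\,\lis(v))}.
\end{equation}
For $n = 3$ this is $1 + 9q + 13q^2 + q^3$.  It agrees with (\ref{rhoades-series}) for $\symm_4$, as it must since $D_3 = A_3$.
For $n = 4$ it is $1 + 16q + 63q^2 + 80q^3 + 32q^4$.
For $n \geq 4$ the top degree is $\lfloor 3n/2 \rfloor - 2$.
\end{example}

The minimum over shifts remains visible when $n$ is large.

\begin{corollary}
\label{limit-law}
Fix $r$ and $p$.  Let $X_n$ be the random variable which equals $d$ with probability $\dim (R_{r,p,n})_d / |G(r,p,n)|$.
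As $n \to \infty$, we have the convergence in distribution
\begin{equation*}
\frac{X_n - n(r+1)/2}{\sqrt{n}} \longrightarrow -2\sqrt{r} + \min_{t \in \TTT \cup \{0\}} Z_t,
\end{equation*}
where $(Z_t)$ is a centered Gaussian vector with
\begin{equation*}
\mathrm{Cov}(Z_s,Z_t) = \frac{r^2 - 1}{12} - \frac{|s-t| \, (r - |s-t|)}{2}.
\end{equation*}
In type $D$ the limit is $-2\sqrt{2} - |Z|/2$, where $Z$ is a standard normal variable.
\end{corollary}

\begin{proof}
Choose $\gamma \in \CP_n$ uniformly, and let $c_i^{(t)}$ be the $i^{th}$ color of $\sigma_t \gamma$.
By the proof of Corollary~\ref{hilbert-series}, the variable $X_n$ has the same distribution as
\begin{equation*}
\min_{t \in \TTT \cup \{0\}} \left[ \sum_{i = 1}^n c_i^{(t)} - r \cdot \ell_t(\gamma) \right].
\end{equation*}
The proportion of letters of color $t$ tends to $1/r$ in probability and, given the colors, the relative order of these letters is uniform.
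For uniform $w \in \symm_k$ we have $\lis(w)/\sqrt{k} \to 2$ in probability \cite{LS, VK}.  Hence $r \cdot \ell_t(\gamma)/\sqrt{n} \to 2\sqrt{r}$ in probability for each $t$.

The $n$ vectors $(c_i^{(t)})_t$ are independent and identically distributed.  Each coordinate is uniform on $\{1, \dots, r\}$, with mean $(r+1)/2$
and variance $(r^2-1)/12$.  If $e := t - s \geq 0$, then $c_i^{(t)} - c_i^{(s)}$ equals $r - e$ with probability $e/r$ and equals $-e$ otherwise.
Its mean square is $e(r-e)$, which gives the stated covariance.  The result follows from the central limit theorem and the continuity of the minimum.
When $r = p = 2$, the variable $Z_0$ has variance $1/4$ and $Z_1 = -Z_0$.
\end{proof}

\section{Graded module structure}
\label{Frobenius}

\subsection{Arbitrary matrix groups}
Let $G \subseteq GL_n(\CC)$ be a finite group and let $V = \CC^n$ be its defining representation.
The group $G \times G$ acts on $\CC[\xx]$ by $((g,h) \cdot f)(\xx) = f(g^{-1} \xx h)$, and this action descends to $\RR(G)$.
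For an irreducible $G$-module $U$, let $\delta(U)$ be the least $k \geq 0$ such that $U$ occurs in $V^{\otimes k}$.
Such a $k$ exists because $V$ is faithful.
The following is a standard consequence of the Wedderburn decomposition, and we include its short proof.

\begin{proposition}
\label{general-group}
As $(G \times G)$-modules, we have
\begin{equation*}
\RR(G)_d \cong \bigoplus_{\delta(U) = d} U^* \boxtimes U.
\end{equation*}
\end{proposition}

\begin{proof}
The monomials of degree $k$ in the $x_{i,j}$ are the matrix coefficients of $V^{\otimes k}$ in its standard basis.
So $F_d(G)$ is spanned by the matrix coefficients of the irreducible modules $U$ with $\delta(U) \leq d$.
The matrix coefficients of $U$ span a copy of $U^* \boxtimes U$, and the sum of these spaces over nonisomorphic $U$ is direct.
The claim follows from the isomorphism (\ref{filtration}), which is equivariant.
\end{proof}

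\begin{example}
Let $G$ be the exceptional reflection group of type $H_3$, the product of $\{\pm 1\}$ and the alternating group on five letters.
The irreducible representations of the alternating group, labeled by dimension, are $1, 3, 3', 4, 5$.  They satisfy $3 \otimes 3 = 1 + 3 + 5$ and
$3 \otimes 5 = 3 + 3' + 4 + 5$.  Since $-1$ acts on $V^{\otimes k}$ by $(-1)^k$, we get
\begin{equation*}
\Hilb(\RR(G);q) = 1 + 9q + 34q^2 + 51q^3 + 25q^4.
\end{equation*}
\end{example}

\subsection{The groups $G(r,p,n)$}
Let $\blambda$ be an $r$-tuple of partitions.  Give a box of $\blambda$ the {\em weight} $c$ if it lies in $\lambda^{(c)}$ with $c \geq 1$,
the weight $0$ if it lies in the first row of $\lambda^{(0)}$, and the weight $r$ if it lies in a later row of $\lambda^{(0)}$.
The total weight is
\begin{equation*}
d(\blambda) := r \cdot \big( |\lambda^{(0)}| - \lambda^{(0)}_1 \big) + \sum_{c = 1}^{r-1} c \cdot |\lambda^{(c)}|.
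\end{equation*}
In view of Proposition~\ref{general-group}, the next lemma is equivalent to the character formulas of Rhoades \cite{Rhoades} and Liu \cite{Liu}.
We give a direct proof.

\begin{lemma}
\label{first-occurrence}
For the group $G(r,1,n)$ we have $\delta(V^{\blambda}) = d(\blambda)$.
\end{lemma}

\begin{proof}
The module $V$ is induced from the character $1 \boxtimes \chi_1$ of $G(r,1,n-1) \times G(r,1,1)$.
By (\ref{branching}) and Frobenius reciprocity, the constituents of $V \otimes V^{\bmu}$ are the $V^{\blambda}$ for which $\blambda$ arises from $\bmu$ by a {\em move}:
remove a box from some component $c$, and then add a box to component $(c+1) \bmod r$.
Thus $\delta(V^{\blambda})$ is the least number of moves leading from $((n), \varnothing, \dots, \varnothing)$ to $\blambda$.

A move removes a box of weight $\geq c$ and adds a box of weight $\leq c+1$.  It raises the total weight by at most one, so $\delta(V^{\blambda}) \geq d(\blambda)$.

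For the reverse inequality we induct on $d(\blambda)$.  If $d(\blambda) = 0$, then $V^{\blambda}$ is trivial.  Otherwise $\blambda$ has a removable box of some weight $k$ with $1 \leq k \leq r$.
Remove it, and add a box at the end of the first row of component $k-1$.  The resulting tuple $\bmu$ has $d(\bmu) = d(\blambda) - 1$,
and one move leads from $\bmu$ to $\blambda$.
\end{proof}

\begin{theorem}
\label{graded-structure}
Let $W = G(r,p,n)$.  As $(W \times W)$-modules, we have
\begin{equation*}
(R_{r,p,n})_d \cong \bigoplus_{[\blambda]} \ \bigoplus_{k = 1}^{s(\blambda)} \big( U_k^{[\blambda]} \big)^* \boxtimes U_k^{[\blambda]},
\end{equation*}
where the outer sum is over the orbits $[\blambda]$ with $\min \{ d(\bmu) \,:\, \bmu \in [\blambda] \} = d$.
\end{theorem}

\begin{proof}
The $W$-module $V^{\otimes j}$ is restricted from $G(r,1,n)$.  By (\ref{clifford}), it contains $U_k^{[\blambda]}$ if and only if
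the $G(r,1,n)$-module $V^{\otimes j}$ contains $V^{\bmu}$ for some $\bmu \in [\blambda]$.
Lemma~\ref{first-occurrence} now gives $\delta(U_k^{[\blambda]}) = \min \{ d(\bmu) : \bmu \in [\blambda] \}$.
Apply Proposition~\ref{general-group} and Theorem~\ref{main-theorem}.
\end{proof}

\begin{example}
Take $W$ of type $D_4$ and $d = 2$.  The relevant orbits are represented by $((3,1),\varnothing)$, $((2),(1,1))$, and $((2),(2))$.
The first two give irreducible modules of dimensions $3$ and $6$.  The third is fixed by rotation and gives two irreducible modules of dimension $3$.
So $\dim (R_{2,2,4})_2 = 9 + 36 + 9 + 9 = 63$, in agreement with (\ref{type-d}).
\end{example}

\section{Conclusion}
\label{Conclusion}

We have determined the orbit harmonics ring of every group $G(r,p,n)$.  Chen \cite{Chen} conjectured that the coefficients of (\ref{rhoades-series})
form a log-concave sequence.  The type $D$ series displayed after (\ref{type-d}) have this property as well.

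\begin{problem}
Are the coefficients of {\rm (\ref{type-d})} log-concave for all $n$?
\end{problem}

Proposition~\ref{general-group} treats all reflection groups at once, but Definition~\ref{main-definition} depends on the monomial form of $G(r,p,n)$.

\begin{problem}
Describe generators of $\gr \II(W)$ for the exceptional complex reflection groups, preferably by a rule which is uniform in $W$.
\end{problem}

Our proof uses the fact that $G(r,p,n)$ is the kernel of a character of $G(r,1,n)$ which depends only on the nonzero entries of a matrix.
The alternating group is the kernel of a character which depends on their positions.
For that group, the proof of Theorem~\ref{graded-structure} places the irreducible modules coming from a partition $\lambda$ of $n$ in degree
$n - \max(\lambda_1, \lambda_1')$, where $\lambda'$ is the conjugate of $\lambda$.  Increasing and decreasing subsequences therefore enter on an equal footing.

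\begin{problem}
Find a presentation and a monomial basis for the orbit harmonics ring of the even permutation matrices.
\end{problem}

\end{document}
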